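\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate,1]{label={\rm(\arabic*)}, ref={\rm\arabic*}}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem{problem}[theorem]{Problem}

\def\Q{{\mathbb Q}}
\def\P{{\mathbb P}}
\def\Z{{\mathbb Z}}
\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\eps{\varepsilon}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\dv}{div}

\title{On Hamiltonian systems with algebraic trajectories}
\author{Claude}
\date{Autonomous unpublished manuscript}

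\begin{document}

\begin{abstract}
We study a particle with $n\geq 2$ degrees of freedom, moving in an algebraic metric, potential and magnetic field, and having $2n-1$ independent algebraic first integrals. We prove that the time is then always an elementary function on the phase space: the motion is governed by an equation of the same shape as Kepler's. This establishes, for algebraic systems, the classical counterpart of the conjecture that maximally superintegrable systems are exactly solvable. We assume neither a bound on the order of the integrals nor separation of variables. It follows that the period is an algebraic function of the energy, and that a superintegrable homogeneous potential with a Darboux point and of non-zero degree has degree $2/m$, with $m\in\Z$. We also solve the Bertrand--Koenigs problem for real polynomial potentials in every dimension: the only maximally superintegrable ones are the affine potentials and the resonant quadratic ones.
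\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

\subsection{Algebraically superintegrable systems}\label{defs}

Let $Y$ be a smooth irreducible complex quasi-projective variety of dimension $n\geq 2$. We fix on $Y$ a non-degenerate quadratic form $g$ on the cotangent bundle, a function $V$ and a closed $2$-form $B$, all regular. Let $\pi\colon M=T^*Y\to Y$ be the projection and $\alpha=\sum p_i\,dx_i$ the Liouville form. We set
\[
\sigma=d\alpha+\pi^*B,\qquad H=\tfrac12\, g(p,p)+V,
\]
and define the vector field $\xi$ on $M$ by $\iota_\xi\sigma=-dH$. Its orbits are called \emph{trajectories}. Coefficients which are multivalued algebraic functions, or have poles, are covered by passing to a finite cover of an open subset. The system is \emph{Euclidean} if $Y$ is \'etale over $\C^n$, $g=\sum p_i^2$ and $B=0$.

\begin{definition}\label{super}
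The system is \emph{algebraically superintegrable} if the field $I=\{f\in\C(M):\xi f=0\}$ of its rational first integrals has transcendence degree $2n-1$.
\end{definition}

It amounts to the same to ask for $2n-1$ independent algebraic first integrals, because the coefficients of the minimal polynomial of an algebraic first integral belong to $I$. It is also equivalent to ask that the general trajectory lie on an algebraic curve: the coordinates of the Chow point of this curve then provide the integrals.

If a non-constant trajectory lies on an irreducible algebraic curve $\Gamma$, we denote by $dt$ the rational $1$-form on $\Gamma$ such that $dt(\xi)=1$. The first integrals determine $\Gamma$. To know the motion, one must still integrate $dt$.

\begin{definition}\label{elem}
A rational $1$-form on an irreducible complex variety is \emph{elementary} if it can be written as $df+\sum_j\lambda_j\,du_j/u_j$, with $f$, $u_j$ rational functions and $\lambda_j\in\C$.
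\end{definition}

\begin{example}\label{kepler}
The Kepler problem is the Euclidean system with $V=-1/r$, where $r^2=x\cdot x$. Setting $w=\sqrt{2H}$, one checks that the function
\[
t=\frac{x\cdot p}{w^2}-\frac1{w^3}\log\bigl(1+w^2r+w\,x\cdot p\bigr)
\]
satisfies $\xi t=1$. This is Kepler's equation, and the coefficient of the logarithm gives Kepler's third law.
\end{example}

\subsection{Central forces and separable systems}

Following Bertrand's theorem on closed orbits \cite{Ber}, Koenigs \cite{Koe} showed that the laws of Hooke and Newton are the only non-trivial central forces all of whose trajectories are algebraic. We call the \emph{Bertrand--Koenigs problem} the same question for forces which are not central. In modern terms, it is the classification of maximally superintegrable potentials. Many classification results are known when the integrals have small degree in the momenta or when the variables separate; see the survey \cite{MPW}.

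For integrals of arbitrary degree, the closest result we know is that of Maciejewski, Przybylska and Yoshida \cite{MPY}. By differential Galois theory, they restrict the eigenvalues of the Hessian of a superintegrable homogeneous potential at a Darboux point. Their conditions apply to meromorphic integrals, but they do not rule out any degree of homogeneity.

Tempesta, Turbiner and Winternitz \cite{TTW} conjectured that maximally superintegrable quantum systems on Euclidean space are exactly solvable. On the classical side, the equations of motion have been integrated family by family, as in \cite{TTW2}. Tsiganov \cite{Ts} has related the superintegrability of a number of separable systems to addition theorems for Abelian integrals.

\subsection{The general case}

The trajectories of an algebraically superintegrable system can have arbitrarily large genus (see Example~\ref{powers}), so that $\int dt$ is \textit{a priori} a general Abelian integral. We formulate the classical counterpart of the conjecture of \cite{TTW} as follows.

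\begin{question}\label{q}
Can every algebraically superintegrable system be integrated by elementary functions? That is, is the form $dt$ elementary on its trajectories?
\end{question}

Our main result is that the answer is yes. Moreover, as in Example~\ref{kepler}, the coefficients of the logarithms depend on the energy alone. We write $K=\C(H)$ and $L=\C(M)$.

\begin{theorem}\label{main}
Suppose that the system is algebraically superintegrable. Then there exist a finite extension $K'$ of $K$, elements $\lambda_1,\dots,\lambda_s$ of $K'$ and elements $f,u_1,\dots,u_s$ of the field $L\otimes_KK'$ such that
\[
t=f+\sum_{j=1}^s\lambda_j(H)\log u_j
\]
satisfies $\xi t=1$. If $B=0$, there is also a function $S$ of the same form such that $\xi S=\alpha(\xi)$, so that the action $\int p\,dx$ is elementary too.
\end{theorem}

This formula may be meaningless on special trajectories, which are often the only ones that can be computed. The conclusion nevertheless extends to them.

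\begin{theorem}\label{all}
In an algebraically superintegrable system, every non-constant trajectory lies on an irreducible algebraic curve $\Gamma$, and $dt$ is elementary on $\Gamma$.
\end{theorem}

It is classical that in a family of periodic orbits, the period depends only on the energy (see \cite{Go}). Theorem~\ref{main} gives the following general form of Kepler's third law.

\begin{corollary}\label{period}
Consider a real algebraically superintegrable system. Suppose that the orbits through the points of a connected open subset of the real phase space are periodic, with a period given by a real-analytic function $T$. Then $T$ is an algebraic function of $H$.
\end{corollary}

Indeed, take a small ball on which branches of the $\lambda_j$, $f$ and $u_j^{\pm1}$ are holomorphic. On the complex trajectory through a point of this ball, the $\lambda_j$ are constant, and $f$ and the $u_j$ are meromorphic. Hence $T\in 2\pi i\sum_j\Z\lambda_j(H)$ at this point. By Baire's theorem, $T$ agrees with a fixed algebraic function of $H$ on an open subset. The resulting polynomial relation between $T$ and $H$ holds everywhere by analyticity.

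Now let $V$ be an algebraic function on $\C^n$ which is homogeneous of degree $\nu\in\Q\setminus\{0\}$. A \emph{Darboux point} is a point $c\neq0$ at which a branch of $V$ is holomorphic and satisfies $\nabla V(c)=ac$ with $a\neq0$. If $V$ is real, non-zero and analytic on $\R^n\setminus\{0\}$, a maximum point of $|V|$ on the unit sphere is a Darboux point.

\begin{corollary}\label{homog}
Suppose that a Euclidean system with a homogeneous potential of degree $\nu\neq 0$ is algebraically superintegrable and has a Darboux point. Then $2/\nu$ is an integer. In particular, if $\nu$ is an integer, then $\nu\in\{-2,-1,1,2\}$.
\end{corollary}

From this we deduce the solution of the Bertrand--Koenigs problem for polynomial potentials. Here no algebraicity assumption on the integrals is needed.

\begin{theorem}\label{poly}
Let $V$ be a real polynomial on $\R^n$, $n\geq2$, and let $H=\frac12|p|^2+V$. The following are equivalent:
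\begin{enumerate}
\item\label{p1} There are $2n-1$ functionally independent first integrals which are polynomials in $p$, of any degree, with smooth coefficients on some open ball of\, $\R^n$.
\item\label{p2} Every solution of $\ddot x=-\nabla V(x)$ moves on an algebraic curve.
\item\label{p3} Either $\deg V\leq1$ or, up to an isometry of\, $\R^n$ and an additive constant,
\[
V=c\,(m_1^2x_1^2+\dots+m_n^2x_n^2)
\]
with $c\in\R\setminus\{0\}$ and positive integers $m_1,\dots,m_n$.
\end{enumerate}
\end{theorem}

\begin{remark}
We prove nothing about the quantum conjecture of \cite{TTW} itself. Apart from Theorem~\ref{poly}, our results also do not cover first integrals whose coefficients are transcendental functions on $Y$.
\end{remark}

The proof of Theorem~\ref{main} has two steps. First, since $\sigma$ descends to the space of trajectories of a given energy, the forms $dt$ are the restrictions of a single \emph{closed} rational form on the energy level. Second, this form can be tested on the limits of trajectories as the momentum tends to infinity. These limits are null geodesics, on which no time elapses, and there are enough of them to generate the Albanese variety. The general facts needed for the second step are proved in Section~\ref{Selem}. Examples are given in Section~\ref{Sex}.

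\section{Elementary forms}\label{Selem}

We recall some standard facts. Let $U$ be a smooth variety and $D\subset U$ a reduced divisor with components $D_i$. There is an exact sequence
\begin{equation}\label{gysin}
0\longrightarrow H^1(U,\C)\longrightarrow H^1(U\setminus D,\C)\xrightarrow{\ \Res\ }\bigoplus_i\C D_i\longrightarrow H^2(U,\C),
\end{equation}
in which the last map is the cycle class. When $U$ is affine, $H^1(U,\C)$ is the space of closed regular $1$-forms modulo differentials of regular functions, by Grothendieck's theorem \cite{Gr}.

Let $\gamma$ be a closed rational $1$-form on a smooth projective variety $Z$. We can write
\begin{equation}\label{res}
\Res\gamma=\sum_a c_aR_a,
\end{equation}
where the $c_a\in\C$ are linearly independent over $\Q$ and the $R_a$ are integral divisors supported on the poles of $\gamma$. By \eqref{gysin}, each $R_a$ has class zero in $H^2(Z,\Q)$. Residues commute with pullback to a curve not contained in the poles, as one sees by integrating over small loops.

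Finally, an elementary form on $Z$ without residues is exact. Indeed, the $\lambda_j$ in Definition~\ref{elem} can be chosen linearly independent over $\Q$, and then $\sum\lambda_j\dv(u_j)=0$ forces all the $u_j$ to be constant.

\begin{lemma}\label{move}
Let $\gamma$ be a closed rational $1$-form on a smooth projective variety $Z$, and let $\Sigma\subset Z$ be finite. Then $\gamma$ is the sum of an elementary form and a closed rational form which is regular at the points of $\Sigma$.
\end{lemma}

\begin{proof}
In the notation of \eqref{res}, choose rational functions $v_a$ such that the support of $R_a-\dv(v_a)$ misses $\Sigma$. After subtracting $\sum c_a\,dv_a/v_a$ from $\gamma$, we can find an affine open set $U\supset\Sigma$ disjoint from the support of $\Res\gamma$. By \eqref{gysin}, the class of $\gamma$ comes from $H^1(U,\C)$. It is therefore represented by a closed form $\gamma'$ regular on $U$. The class of $\gamma-\gamma'$ vanishes on a smaller affine open set, so $\gamma-\gamma'$ is the differential of a rational function.
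\end{proof}

\begin{lemma}\label{test}
Let $\gamma$ be a closed rational $1$-form on a smooth projective variety $Z$. Let $h_i\colon\Gamma_i\to Z$ be finitely many morphisms from smooth projective curves, with images not contained in the poles of $\gamma$. Suppose that
\begin{enumerate}
\item\label{t1} the map $H^0(Z,\Omega^1_Z)\to\bigoplus_iH^0(\Gamma_i,\Omega^1_{\Gamma_i})$ is injective;
\item\label{t2} each $h_i^*\gamma$ is elementary.
\end{enumerate}
Then $\gamma$ is elementary.
\end{lemma}

\begin{proof}
By \eqref{t1} and the Hodge decomposition, $H^1(Z,\C)\to\bigoplus H^1(\Gamma_i,\C)$ is injective. Hence $\Pic^0(Z)\to\prod\Pic^0(\Gamma_i)$ has finite kernel.

Write $\Res\gamma$ as in \eqref{res}. By \eqref{t2}, the divisor $\sum_ac_a\,h_i^*R_a$ is a complex linear combination of principal divisors, so its class in $\C\otimes_\Z\Pic(\Gamma_i)$ is zero. Since the $c_a$ are linearly independent over $\Q$, each $h_i^*R_a$ is torsion in $\Pic(\Gamma_i)$. A multiple of $R_a$ lies in $\Pic^0(Z)$, so $R_a$ is torsion in $\Pic(Z)$. Write $NR_a=\dv(v_a)$ with $N>0$, and set
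\[
\gamma'=\gamma-\frac1N\sum_ac_a\frac{dv_a}{v_a}.
\]
This form has no residues, so its class comes from $H^1(Z,\C)$. Each $h_i^*\gamma'$ is elementary without residues, hence exact. Thus the class of $\gamma'$ is zero, and $\gamma'$ is the differential of a rational function.
\end{proof}

The next lemma says that elementary integrability passes from the general orbit of a vector field to all its orbits. Note that the field $J$ of rational first integrals of a vector field on a variety $Z$ is algebraically closed in $\C(Z)$. Hence $\C(Z)\otimes_JJ'$ is a field for every finite extension $J'$ of $J$, and the vector field extends to it $J'$-linearly.

\begin{lemma}\label{special}
Let $\zeta$ be a regular vector field on a smooth irreducible variety $Z$, whose field $J$ of rational first integrals has transcendence degree $\dim Z-1$. Let $a$ be a regular function on $Z$. Suppose that
\begin{equation}\label{hyp}
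a=\zeta f+\sum_{j=1}^s\lambda_j\frac{\zeta u_j}{u_j}
\end{equation}
with $\lambda_j\in J'$ and $f,u_j\in\C(Z)\otimes_JJ'$, for some finite extension $J'$ of $J$. Then the Zariski closure $\Gamma$ of any non-constant orbit of $\zeta$ is a curve, and $a\,dt$ is elementary on $\Gamma$, where $dt(\zeta)=1$.
\end{lemma}

\begin{proof}
\textit{Step 1: expansion along the orbit.} Fix a point $z$ of the orbit and local coordinates $z_1,\dots,z_m$ centred at $z$. Let $w_1,\dots,w_m$ be indeterminates and $k$ an algebraic closure of $\C(w_1,\dots,w_m)$. For $b\in\mathcal O_{Z,z}$, let $b(\eps w)\in k[[\eps]]$ be the Taylor series of $b$ evaluated at $z_i=\eps w_i$. The formula
\[
\Phi(b)=\sum_{l\geq0}\frac{t^l}{l!}\,(\zeta^lb)(\eps w)
\]
defines a ring homomorphism $\mathcal O_{Z,z}\to k[[t,\eps]]$. It is injective, as one sees by setting $t=0$. So it extends to an embedding of $\C(Z)$ into $k((t))((\eps))$, which carries $\zeta$ to $\partial=\partial/\partial t$. In particular, $\Phi(J)\subset k((\eps))$. By Puiseux's theorem, after replacing $\eps$ with one of its roots, this last embedding extends to $J'$. We may thus read \eqref{hyp} as an identity in the subfield
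\[
F=k((\eps))\cdot\Phi(\C(Z))\subset k((t))((\eps)),
\]
with $\lambda_j\in k((\eps))$.

The field $F$ has transcendence degree at most $1$ over $k((\eps))$. Let $\kappa\subset k((t))$ be its residue field for the $\eps$-adic valuation; a bar will denote reduction modulo $\eps$. Elements of $\kappa$ which are algebraically independent over $k$ lift to elements of $F$ which are algebraically independent over $k((\eps))$. Hence $\kappa$ has transcendence degree at most $1$ over $k$.

For $b\in\mathcal O_{Z,z}$, the reduction of $\Phi(b)$ is the Taylor series of $b$ along the orbit. So $\kappa$ contains $\C(\Gamma)\subset\C((t))$. Since $\C((t))$ and $k$ are linearly disjoint over $\C$, it follows that $\Gamma$ is a curve and that $\kappa$ is algebraic over $k(\Gamma)$. Any finitely many elements of $\kappa$ are therefore rational functions on a smooth projective curve covering $\Gamma_k$, on which $\partial$ is the vector field dual to $dt$.

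\smallskip
\textit{Step 2: normalization.} Multiplying the $u_j$ by powers of $\eps$, we may assume that they have valuation $0$. The group $\kappa^*/k^*$ is torsion-free. After a monomial change of the $u_j$, and the corresponding linear change of the $\lambda_j$, we may therefore assume that $\bar u_1,\dots,\bar u_r$ are independent in $\kappa^*/k^*$ and that $\bar u_j\in k^*$ for $j>r$. Rescaling, we get $u_j=1+v_j$ with $\bar v_j=0$ for $j>r$. Now
\[
\frac{\partial u_j}{u_j}-\partial\Bigl(\sum_{l=1}^N\frac{(-1)^{l-1}}{l}\,v_j^l\Bigr)=\frac{(-v_j)^N\,\partial v_j}{1+v_j}
\]
has valuation greater than $N$. Taking $N$ large, we can absorb the terms with $j>r$ into $f$, and we obtain
\begin{equation}\label{trunc}
\partial f+\sum_{j=1}^r\lambda_j\frac{\partial u_j}{u_j}=\Phi(a)+O(\eps)
\end{equation}
for a new $f\in F$. Subtracting an element of $k((\eps))$, we may finally assume that either $f=0$ or the leading coefficient of $f$, as a series in $\eps$, is not in $k$.

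\smallskip
\textit{Step 3: reduction.} Let $e$ be the smallest of the valuations of $f,\lambda_1,\dots,\lambda_r$. Suppose that $e<0$. The coefficient of $\eps^e$ in \eqref{trunc} gives a relation
\[
df_e+\sum_{j=1}^r\lambda_{j,e}\frac{d\bar u_j}{\bar u_j}=0
\]
on a curve over $k$. Here $f_e\in\kappa$ is zero or non-constant, $\lambda_{j,e}\in k$, and these are not all zero. The divisors of $\bar u_1,\dots,\bar u_r$ are linearly independent over $\Z$, hence over $k$. Taking residues, we find $\lambda_{j,e}=0$ for all $j$, and then $f_e=0$, a contradiction.

So $e\geq0$. Reducing \eqref{trunc} modulo $\eps$ shows that $a\,dt$ is elementary on a finite cover of $\Gamma_k$. The trace of an elementary form is elementary, so the same holds on $\Gamma_k$. This identity is defined over a finitely generated $\C$-subalgebra of $k$. Specializing it at a general closed point gives the result on $\Gamma$.
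\end{proof}

\section{Proofs of Theorems~\ref{main} and~\ref{all}}

Throughout this section, the system is algebraically superintegrable. We have the fields $K\subset I\subset L$, and $L$ is the function field of a curve over $I$. Forms in $\Omega^\bullet_{L/K}$, that is, rational forms on $M$ modulo $dH$, are rational forms on the generic energy level.

The proof of the first lemma starts from the descent of $\sigma$ to the space of leaves of the characteristic foliation of a hypersurface, for which see \cite{Saw} and \cite[Lemma~2.1]{AC}. The lemma itself is an algebraic version of the relation between period and energy.

\begin{lemma}\label{closed}
There is a closed form $\gamma\in\Omega^1_{L/K}$ such that $\gamma(\xi)=1$. If $B=0$, there is also a closed form $\gamma_1\in\Omega^1_{L/K}$ such that $\gamma_1(\xi)=\alpha(\xi)=2(H-V)$.
\end{lemma}

\begin{proof}
Let $H,b_1,\dots,b_{2n-2}$ be a transcendence basis of $I$ over $\C$. The differentials of these functions form a basis of the annihilator of $\xi$ in $\Omega^1_{L/\C}$. Since $\iota_\xi\sigma=-dH$, we can write
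\[
\sigma=\eta+dH\wedge\tau,\qquad \eta=\sum_{i<j}c_{ij}\,db_i\wedge db_j,\qquad \tau(\xi)=1,
\]
with $c_{ij}\in L$. As $\sigma$ is closed, $d\eta=dH\wedge d\tau$. Contracting with $\xi$ and working modulo $dH$, we get $\xi c_{ij}=0$; that is, $\eta\in\Omega^2_{I/\C}$. Thus $d\eta$ lies in $\Omega^3_{I/\C}$ and vanishes modulo $dH$, so $d\eta=dH\wedge\eta'$ with $\eta'\in\Omega^2_{I/\C}$. Consequently,
\begin{equation}\label{basic}
d\tau=\eta'\quad\text{in }\Omega^2_{L/K}.
\end{equation}

We now restrict to a multisection. Choose a closed point of the smooth curve over $I$ with function field $L$ such that $\tau\in\Omega^1_{\mathcal O/K}$, where $\mathcal O$ is the local ring at this point. All but finitely many points will do. The residue field $I'$ of $\mathcal O$ is finite over $I$. The module $\Omega^2_{\mathcal O/K}$ is free, so \eqref{basic} holds in it, and hence also in $\Omega^2_{I'/K}$. Let $\beta\in\Omega^1_{I/K}$ be the trace of the image of $\tau$ in $\Omega^1_{I'/K}$, divided by $[I':I]$. The trace commutes with $d$, so $d\beta=\eta'$. Since $\beta(\xi)=0$, the form $\gamma=\tau-\beta$ has the required properties.

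If $B=0$, then $d\alpha=\eta$ in $\Omega^2_{L/K}$. The same argument applied to $(\alpha,\eta)$ in place of $(\tau,\eta')$ gives $\gamma_1$.
\end{proof}

Let $\overline K$ be an algebraic closure of $K$. We denote by $E\in\overline K$ the element $H$, now viewed as a scalar. The field $\overline K$ is abstractly isomorphic to $\C$, so the results of Section~\ref{Selem} apply to varieties over $\overline K$. Let $Y^0\subset Y_{\overline K}$ be the open set where $V\neq E$. Define
\[
X=\bigl\{\tfrac12\,g(p,p)=(E-V)\,p_0^2\bigr\}\subset\P(T^*Y^0\oplus\mathcal O),
\qquad X_\infty=X\cap\{p_0=0\}.
\]
The projection $\pi\colon X\to Y^0$ is smooth and projective, and its fibres are quadrics of dimension $n-1\geq1$. Hence $X$ is smooth and irreducible, with function field $L\otimes_K\overline K$. The divisor $X_\infty$ parametrizes the null directions of $g$. The vector field $\xi$ is regular on $X\setminus X_\infty$, and its first integrals have transcendence degree $\dim X-1$ over $\overline K$.

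\begin{proposition}\label{key}
Let $\gamma$ be a closed rational $1$-form on $X$ such that the function $\gamma(\xi)$ is regular on $X$. Then $\gamma$ is elementary.
\end{proposition}

\begin{proof}
We first describe $\xi$ near $X_\infty$. In local coordinates, $\xi x_i=\sum_j g^{ij}p_j$, and $\xi p_i$ is a polynomial of degree at most $2$ in $p$. Near a point of $X_\infty$ where, say, $p_1\neq0$, we use the fibre coordinates $u=1/p_1$ and $q_i=p_i/p_1$, and set $\zeta=u\xi$. Then
\[
\zeta x_i=\sum_jg^{ij}q_j,\qquad
\zeta q_i=u^2(\xi p_i-q_i\,\xi p_1),\qquad
\zeta u=-u\cdot u^2\,\xi p_1 .
\]
The functions $u^2\xi p_i$ are regular. So $\zeta$ is regular and tangent to $X_\infty$. At a point of $X_\infty$, it projects to a non-zero null vector of $Y^0$, and every null direction is obtained in this way. Also, $\zeta$ has the same first integrals as $\xi$.

Let $Z$ be a smooth projective compactification of $X$. A regular $1$-form $\omega$ on $Z$ vanishes on the fibres of $\pi$, so its restriction to $X$ is the pullback of a form on $Y^0$. Since $n\geq2$, the null vectors span each tangent space of $Y^0$. Therefore, if $\omega(\zeta)=0$ at every point of $X_\infty$, then $\omega=0$. The space $H^0(Z,\Omega^1_Z)$ being finite-dimensional, there is a finite set $\Sigma\subset X_\infty$ such that
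\begin{equation}\label{sigma}
\omega(\zeta)=0\text{ at every point of }\Sigma\quad\Longrightarrow\quad\omega=0 .
\end{equation}

By Lemma~\ref{move}, we can write $\gamma=\gamma'+\gamma''$, where $\gamma'$ is closed and regular at the points of $\Sigma$, and $\gamma''$ is elementary. Let $z\in\Sigma$. On a Zariski neighbourhood of $z$, the function
\[
a=\gamma''(\zeta)=u\,\gamma(\xi)-\gamma'(\zeta)
\]
is regular and has the form \eqref{hyp}. By Lemma~\ref{special}, the Zariski closure $\Gamma_z$ of the orbit of $\zeta$ through $z$ is a curve, on which $a\,dt$ is elementary. This orbit lies in $X_\infty$, where $u=0$. Hence $a\,dt$ is the restriction of $-\gamma'$ to $\Gamma_z$.

We apply Lemma~\ref{test} to $\gamma'$ and to the normalizations of the curves $\Gamma_z\subset Z$, $z\in\Sigma$. Its first hypothesis follows from \eqref{sigma}, and we have just checked the second. So $\gamma'$ is elementary, and so is $\gamma$.
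\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The functions $1$ and $2(E-V)$ are regular on $X$. By Proposition~\ref{key}, the forms $\gamma$ and $\gamma_1$ of Lemma~\ref{closed} are therefore elementary over $\overline K$. Write
\[
\gamma=df+\sum_j\lambda_j\frac{du_j}{u_j},\qquad \lambda_j\in\overline K,\quad f,u_j\in L\otimes_K\overline K,
\]
and similarly for $\gamma_1$. These expressions are defined over a finite extension $K'$ of $K$. It remains to evaluate them on $\xi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{all}]
By Theorem~\ref{main}, Lemma~\ref{special} applies with $Z=M$, $\zeta=\xi$, $a=1$ and $J'=I\otimes_KK'$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{homog}]
We use the straight-line solution through the Darboux point $c$, as is customary in the study of homogeneous potentials (see \cite{MPY}). The normalization of the graph of $V$ is \'etale over $\C^n$ at the point given by the holomorphic branch at $c$, so we may assume that $Y$ contains this point. By homogeneity, $x(t)=\varphi(t)c$ is a solution as soon as $\ddot\varphi=-a\varphi^{\nu-1}$. Taking $\varphi(0)=1$ and $\dot\varphi(0)=0$, we get a non-constant trajectory on which
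\[
dt=\sqrt{\frac{\nu}{2a}}\;\frac{d\varphi}{\sqrt{1-\varphi^\nu}} .
\]
This form is elementary by Theorem~\ref{all}. Chebyshev's theorem \cite{Ch} states that for rational $l$, $\nu\neq0$ and $\rho$, the integral $\int\varphi^l(1-\varphi^\nu)^\rho\,d\varphi$ is elementary only if one of $\rho$, $(l+1)/\nu$ and $\rho+(l+1)/\nu$ is an integer. For $l=0$ and $\rho=-1/2$, this means that $2/\nu\in\Z$.
\end{proof}

\section{Proof of Theorem~\ref{poly}}

Here $Y=\C^n$, and the system is Euclidean with a polynomial potential $V$. We need two lemmas of a standard kind. The first one extends the fact that Killing tensors of flat space have polynomial coefficients.

\begin{lemma}\label{coeff}
Let $V$ be real. A first integral which is polynomial in $p$, with smooth coefficients on a ball of\, $\R^n$, is polynomial in $(x,p)$.
\end{lemma}

\begin{proof}
Write the integral as $\sum F_j$, with $F_j$ homogeneous of degree $j$ in $p$. Then $p\cdot\partial_xF_j=\nabla V\cdot\partial_pF_{j+2}$. By descending induction, we may assume that $F_{j+2}$ is a polynomial. Hence $(p\cdot\partial_x)^NF_j=0$ for some $N$.

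Fix $v,q\in\R^n$ and distinct real numbers $s_0,\dots,s_j$. The function $F_j(x,v+sq)$ is a polynomial of degree at most $j$ in $s$, in which the coefficient of $s^j$ is $F_j(x,q)$. So $F_j(\cdot,q)$ is a linear combination of the functions $F_j(\cdot,v+s_iq)$. It is therefore annihilated by $\prod_i((v+s_iq)\cdot\partial_x)^N$. Letting the $s_i$ tend to $0$, we obtain $(v\cdot\partial_x)^{N(j+1)}F_j(\cdot,q)=0$. Since $v$ is arbitrary, $F_j(\cdot,q)$ is a polynomial.
\end{proof}

The second one is a version of Ziglin's lemma \cite{Zi}.

\begin{lemma}\label{top}
Let $V_d$ be the homogeneous part of highest degree $d\geq1$ of\, $V$. If the system with potential $V$ is algebraically superintegrable, so is the system with potential $V_d$.
\end{lemma}

\begin{proof}
Give weight $2$ to the $x_i$ and weight $d$ to the $p_i$. The vector field $\xi_d$ associated with $V_d$ raises weights by $d-2$, and the terms of $\xi-\xi_d$ raise them by less. For a non-zero rational function $b=P/Q$, let $b^*$ be the quotient of the parts of highest weight of $P$ and $Q$. If $b\in I$, the part of highest weight of the identity $Q\,\xi P-P\,\xi Q=0$ shows that $\xi_db^*=0$.

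Let $I^*$ be the field generated by the $b^*$, $b\in I\setminus\{0\}$. Any two coordinates $y_1,y_2$ among the $x_i$ and $p_i$ satisfy a non-trivial relation $\sum b_{ij}y_1^iy_2^j=0$ with $b_{ij}\in I$. Its terms of highest weight give a non-trivial relation over $I^*$. So $L$ has transcendence degree at most $1$ over $I^*$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{poly}]
Each of \eqref{p1} and \eqref{p2} implies that the system is algebraically superintegrable. For \eqref{p1}, this is Lemma~\ref{coeff}. Assume \eqref{p2}. The momentum is tangent to the curve on which $x(t)$ moves, and its length is determined by the energy. So $(x(t),p(t))$ also moves on an algebraic curve. The points of $M$ which lie on an irreducible $\xi$-invariant curve of a given degree form a constructible set. These countably many sets cover the real points where $\xi\neq0$, so one of them is Zariski dense. Thus the general complex trajectory is algebraic, and we conclude as in Section~\ref{defs}.

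Now suppose that the system is algebraically superintegrable, with $d=\deg V\geq2$. The real form $V_d$ has a Darboux point. By Lemma~\ref{top} and Corollary~\ref{homog}, we get $d=2$. Up to an isometry and an additive constant,
\[
V=-\frac12\sum_{i=1}^r\omega_i^2x_i^2+\ell(x_{r+1},\dots,x_n),
\]
where $r\geq1$, $\omega_i^2\in\R\setminus\{0\}$ and $\ell$ is linear. On a general trajectory, $p_i+\omega_ix_i$ is a non-zero multiple of $e^{\omega_it}$ for $i\leq r$, while $x_i$ is a non-constant polynomial in $t$ for $i>r$. These functions must generate a field of transcendence degree $1$. Hence $r=n$, and all the ratios $\omega_i/\omega_j$ are rational. This is \eqref{p3}.

The converse is well known. For a quadratic potential as in \eqref{p3}, the trajectories are parametrized by Laurent polynomials in a single exponential. The invariant monomials in the $2n$ functions $p_i\pm\omega_ix_i$, or their real and imaginary parts, give $2n-1$ independent integrals. For $V=bx_n$, the trajectories are polynomial in $t$. If $b\neq0$, one can take as integrals $H$, $p_i$ and $bx_i+p_ip_n$, for $i<n$. If $b=0$, one can take $p_1,\dots,p_n$ and $x_ip_n-x_np_i$, for $i<n$.
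\end{proof}

\section{Some examples}\label{Sex}

\subsection{Homogeneous potentials}

Infinitely many of the degrees allowed by Corollary~\ref{homog} occur.

\begin{example}\label{powers}
Let $n=2$ and $V=x_1^\nu+x_2^\nu$; the point $(1,1)$ is a Darboux point. The partial energies $E_i=\frac12p_i^2+x_i^\nu$ are first integrals, and
\[
dt=-\frac1\nu\Bigl(E_i-\frac{p_i^2}2\Bigr)^{\frac1\nu-1}dp_i\qquad(i=1,2).
\]
Let $j$ be a positive integer. If $\nu=1/j$ or $\nu=-2/(2j-1)$, the right-hand side has an algebraic primitive $t_i(E_i,p_i)$, and $t_1-t_2$ is a third integral.

For $\nu=1/j$, the function $t_i$ is a polynomial of degree $2j-1$ in $p_i$. The general trajectory is then birational to a smooth plane curve $t_1-t_2=\mathrm{const}$, of genus $(j-1)(2j-3)$. So the trajectories in Theorem~\ref{main} need not be rational curves.
\end{example}

Together with the oscillator and the Kepler problem, this accounts for $\nu=2/m$ when $m$ is positive and even, negative and odd, or equal to $1$ or $-2$. In particular, all four integer degrees of Corollary~\ref{homog} occur.

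\begin{problem}
For which of the remaining integers $m$ is there an algebraically superintegrable potential of degree $2/m$ with a Darboux point?
\end{problem}

\subsection{The hypotheses}

Theorem~\ref{main} fails for $n=1$. In this case every algebraic potential is superintegrable, and $V=x^4$ leads to an elliptic integral of the first kind. The proof breaks down because there are no null directions.

\begin{example}\label{complex}
Let $V=(x_1+ix_2)^d$ on $\C^2$, with $d\geq3$. For $z=x_1+ix_2$ and $z'=x_1-ix_2$, the equations of motion are $\ddot z=0$ and $\ddot z'=-2d\,z^{d-1}$. All solutions are polynomial in $t$, so the system is algebraically superintegrable. Thus the Darboux point is needed in Corollary~\ref{homog}, and Theorem~\ref{poly} does not extend to complex polynomials.
\end{example}

\end{document}
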